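# Primes in quadratic progressions with the constant term in a short interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the primes of the form $R-k^2$ and $R+k^2$ with $k\le\sqrt R$. We show that the Hardy–Littlewood formula for their number holds for almost all $R\in(N,N+H]$ as soon as $H\ge N^{11/24+\varepsilon}$. For $R-k^2$ this is the formula for the number of representations of $R$ as a prime plus a square. It was known for $H\ge N^{1/2+\varepsilon}$, and $N^{1/2}$ is the limit of the usual circle method argument even under the Generalised Riemann Hypothesis.

The proof rests on two new mean value estimates. One concerns Salié sums. The other concerns a bilinear form that arises from two non-commuting families of shifts along a conic.

## 1. Introduction

Hardy and Littlewood [HaL] predicted how many primes a quadratic polynomial represents, and in how many ways a large non-square is the sum of a prime and a square. Both predictions are open.

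The $p^\lambda$ problem for $\lambda=1/2$ is an averaged form of such questions. The inequality $\{\sqrt p\}<\delta$ places $p$ in one of the progressions $k^2+h$ with $h$ at most about $2\delta\sqrt p$. Balog [Bal] and Harman [Har] treated $\delta=p^{-1/4+\varepsilon}$, and Harman and Lewis [HLe] reached $\delta=p^{-0.262}$. Baier [Bai] studied small exponents $\lambda$, with the integer part of $p^\lambda$ restricted to an arbitrary set.

These results count the primes in a union of many progressions. To learn about the individual polynomials, one must be able to restrict the *constant term* to an arbitrary set. This amounts to a mean square estimate.

For $\sigma=\pm1$ and a positive non-square $R$, put
$$
r_\sigma(R)=\sum_{1\le k\le\sqrt R}\Lambda(R+\sigma k^2),\qquad
\mathfrak S_\sigma(R)=\prod_{p>2}\Big(1-\frac1{p-1}\Big(\frac{-\sigma R}{p}\Big)\Big).
$$
We ask for which $H$ one has, for every $A>0$,
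$$
\sum_{\substack{N<R\le N+H\\ R\ne\square}}\big|r_\sigma(R)-\mathfrak S_\sigma(R)\sqrt R\big|^2\ll\frac{HN}{(\log N)^A}.\tag{1}
$$
For $\sigma=-1$ and $H=N$, a result of this kind goes back to Miech [Mie]. Short intervals were treated by Mikawa [Mik] and by Perelli and Pintz [PeP]; see also [PeZ].

**Theorem 1** ([Mik], [PeP]). *The estimate (1) holds for $\sigma=-1$ and $N^{1/2+\varepsilon}\le H\le N$.*

The same threshold appears for small constant terms.

**Theorem 2** (Baier and Zhao [BaZ]). *For $N^{1/2+\varepsilon}\le H\le N/2$ and every $A>0$,*
$$
\sum_{h\le H}\Big|\sum_{N<k^2+h\le2N}\big(\Lambda(k^2+h)-\mathfrak S_{+1}(h)\big)\Big|^2\ll\frac{HN}{(\log N)^A}.
$$

Recently Grimmelt, Merikoski, Pandey and Pascadi [GMPP] obtained the asymptotic formula for primes $k^2+h\le N$ for almost all $h\le N^{1/2-o(1)}$. They also obtained a lower bound of the correct order for almost all $h\le N^{2/5}$.

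We pass the threshold of Theorem 1 by a power of $N$.

**Theorem 3.** *Let $\sigma=\pm1$ and $\varepsilon,A>0$. Then (1) holds whenever*
$$
N^{11/24+\varepsilon}\le H\le N .
$$

Since $\mathfrak S_\sigma(R)\gg1/\log R$, it follows that $r_\sigma(R)\sim\mathfrak S_\sigma(R)\sqrt R$ for all but $O(H(\log N)^{-A})$ integers $R\in(N,N+H]$.

Section 2 discusses Theorem 3. Its proof occupies the rest of the paper.

## 2. Discussion of Theorem 3

For $H=N^{1/2-\eta}$, the progressions $R+\sigma k^2$ with $N<R\le N+H$ together contain only $O(N^{1-\eta})$ integers. So Theorem 3 is a statement about primes in a sparse set.

The circle method has a natural limit at $H=N^{1/2}$. Let $f(\alpha)$ be the product of the exponential sums over the primes and over the squares. The minor arcs enter (1) through
$$
H\iint_{\|\alpha-\alpha'\|\le1/H}|f(\alpha)f(\alpha')|\,d\alpha\,d\alpha'.
$$
Square-root cancellation in both sums gives $|f|\approx N^{3/4}$, and hence the bound $N^{3/2}$. This is $o(HN)$ only when $H$ exceeds $N^{1/2}$. Better pointwise bounds for exponential sums therefore cannot give Theorem 3.

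**Some additional remarks.**

a) Shorter intervals were known for two weaker questions. The *mean* of $r_{-1}(R)$ has been evaluated for $H\ge N^{0.337}$ [Suz]. Almost all $R$ in an interval of length $N^{7/24+\varepsilon}$ have *at least one* representation [Mik], [PeP]. The latter result counts only representations with a small square, and for these the number of values of $R$ again exceeds the number of values of $k$.

b) The results quoted from [GMPP] concern constant terms near $0$, whereas ours are as large as the primes. Neither statement contains the other, and we do not use [GMPP].

c) Put $X=N^{1/2}$ and $\delta=H/X$. Our bilinear estimate works when one variable lies between about $\delta^{-1}$ and $\delta^4X$. To detect primes we need it up to $X^{2/3}$. This gives $\delta>X^{-1/12}$, which is the exponent $11/24$.

d) The implied constant is ineffective, and nothing is proved for any individual $R$.

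## 3. Auxiliary results and outline of the method

We fix $\sigma$ and $A$ and drop the subscript $\sigma$. Long intervals can be covered by short ones. Hence, after renaming $\varepsilon$, we may assume that $0<\varepsilon<1/100$, that $N$ is large, and that
$$
X=N^{1/2},\quad H=X^{11/12+\varepsilon},\quad\delta=H/X,\quad P=X^{\varepsilon/100},\quad Y=(\log X)^{A+10}.
$$

We write $F\lesssim G$ if $F\ll_\eta X^\eta G$ for every $\eta>0$, and $F\approx G$ if $F\lesssim G\lesssim F$. A quantity is *negligible* if it is $O(X^{-C})$ for every $C$. The notation $n\sim L$ means $L<n\le2L$, and a star restricts a sum to reduced residues. For a function $F$ we put $\widehat F(\xi)=\int F(u)e(-\xi u)\,du$.

Let $U$ be smooth, with $0\le U\le1$, supported in $[1/Y,1-1/Y]$, equal to $1$ on $[2/Y,1-2/Y]$, and with $U^{(j)}\ll_jY^j$.

A *weight* is a complex sequence $c=(c_R)$ supported on $\mathcal I=[N-H,N+2H]$ with $\sum|c_R|^2\le1$. We put
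$$
\hat c(\beta)=\sum_Rc_Re(\beta R),\qquad w(x)=\sum_kU(k/X)\,c_{x-\sigma k^2},\qquad S(c)=\sum_x\Lambda(x)w(x).
$$
The sum defining $w(x)$ has at most one non-zero term. It vanishes unless
$$
N/(2Y)\le x\le2N,\qquad\sigma(x-N)\ge N/(2Y^2).\tag{2}
$$
For $j=1,2$, let $\mathfrak M_j$ be the union modulo $1$ of the disjoint arcs $|\beta-a/q|\le jP^{10}/H$ with $q\le P^2$ and $(a,q)=1$. A weight is *minor* if $\hat c$ is negligible on $\mathfrak M_1$.

We use the following known results.

**Proposition 1** (large sieve [IwK]; double large sieve [BoI]). *Every weight satisfies $\sum_{q\le Q}\sum_a^*|\hat c(a/q)|^2\ll H+Q^2$. If $|x_i|\le A_1$ and $|y_j|\le A_2$, then*
$$
\Big|\sum_{i,j}\alpha_i\beta_je(x_iy_j)\Big|^2\ll(1+A_1A_2)\sum_{|x_i-x_{i'}|\le1/A_2}|\alpha_i\alpha_{i'}|\sum_{|y_j-y_{j'}|\le1/A_1}|\beta_j\beta_{j'}|.
$$

**Proposition 2** (van der Corput; see [IwK]). *If $0<\lambda\le|f''|\le\kappa\lambda$ on an interval of length $M\ge1$, then $\sum e(f(m))\ll\kappa M\lambda^{1/2}+\lambda^{-1/2}$ over this interval.*

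**Proposition 3** (Barban–Davenport–Halberstam; see [IwK]). *For $Q\le y^{1/2}$ and every $C$,*
$$
\sum_{q\le Q}\sum_b{}^*\,|\psi(y;q,b)-y/\varphi(q)|^2\ll y^2(\log y)^{-C}.
$$

**Proposition 4** (see [Mon, Theorem 12.2]). *Let $Q,T\ge2$ and $1/2\le\alpha\le1$. The $L$-functions of the primitive characters of conductor at most $Q$ have altogether $O((Q^2T)^{3(1-\alpha)}(\log QT)^{14})$ zeros with $\Re s\ge\alpha$ and $|\Im s|\le T$.*

We also need three elementary facts.

First, let $\rho(b,n)$ count the solutions of $\nu^2\equiv b\pmod n$, and let $s(n)^2$ be the largest square dividing $n$. Then
$$
\rho(b,n)\ll\tau(n)\min\{s(n),(b,n)^{1/2}\}.\tag{3}
$$

Secondly, if $|\beta-a/q|\le q^{-2}$ and $(a,q)=1$, then
$$
\#\{1\le l\le M:\|l\beta\|\le\eta\}\ll(1+M/q)(1+\eta q).\tag{4}
$$

Thirdly, for $0<\eta<1/2$ and $M\ge1/\eta$,
$$
\int_0^1\#\{|x|\le M:\|x\omega\|\le\eta\}^2\,d\omega\ll(\eta M)^2\log M.\tag{5}
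$$
To see (5), let $x_1\ge x_2\ge1$. The set $\|x_1\omega\|\le\eta$ consists of $x_1$ intervals of length $2\eta/x_1$. Only $O(\eta x_1+(x_1,x_2))$ of them meet the set $\|x_2\omega\|\le\eta$. Summing over $x_1,x_2$ gives (5).

By duality, (1) reduces to evaluating $S(c)$. We split $c$ into a major and a minor part. The major part gives the main term. For the minor part we need linear sums slightly beyond level $N^{1/2}$ and bilinear sums with one variable up to $N^{1/3}$. This division of the work follows the pattern of Duke, Friedlander and Iwaniec [DFI].

The linear sums are controlled by the following estimate. For odd $q$ put
$$
\mathcal S(R,h;q)=q^{-1/2}\sum_{a\bmod q}{}^{\!\!*}\ \Big(\frac aq\Big)e\Big(\frac{aR+\overline{16a}\,h}q\Big).
$$

**Theorem 4.** *Let $X^{3/4}\le Q\le X^2$, let $A_q\lesssim1$ be supported on odd $q\sim Q$, and let $h$ be an integer with $h\ll(PQ/X)^2$. Then*
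$$
\sum_{R\in\mathcal I}\Big|\sum_qA_q\,\mathcal S(R,h;q)\Big|^2\lesssim Q^2X^{3/4}(1+Q/X)^2 .
$$

The bilinear sums lead to pairs of equations $mn=R+\sigma k^2$, $mn'=R'+\sigma k'^2$. Shifting $k$ by a multiple of $n$, and adjusting $m$, preserves $R$. Shifting $k'$ by a multiple of $n'$ preserves $R'$. The two kinds of shift do not commute, and their commutator is a translation in $m$. After Fourier analysis in $m$, it becomes a bilinear phase. This phase gives cancellation although $c$ is arbitrary.

To state the estimate for it, let $X^{1/12}\le L\ll X^{2/3}$ and put
$$
D=H/L,\qquad Z=(\delta D/P^3)^{1/2},\qquad\Delta=\delta/P.
$$
Then
$$
D\gg X^{1/4},\qquad\delta L\ge P^{100},\qquad\delta Z\ge P^{100},\qquad\delta^3LZ\ge X^{1/5}.\tag{6}
$$
Fix an even smooth $W_2\ge0$, supported in $[-1,1]$, with $W_2(0)>0$ and $\widehat W_2\ge0$. Let $W_1(u)=W_2(u/C_0)$, where the constant $C_0$ is so large that $W_1\gg1$ on $[-2,2]$.

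Given $n,n'\sim L$ and $\omega>0$, put $\omega_1=\omega$, $\omega_2=nn'/\omega$, and
$$
m_j(x,y)=W_j(x/Z)\,W_j\big((y-\omega_jx)/\Delta\big),
$$
$$
\Theta(\psi,\omega)=(\Delta Z)^{-2}\sum_{x_1,y_1,x_2,y_2\in\mathbb Z}m_1(x_1,y_1)\,m_2(x_2,y_2)\,e\big(2\psi(x_2y_1-x_1y_2)\big).
$$
Poisson summation in $(x_2,y_2)$ shows that $\Theta\ge0$. We call $\psi$ *exceptional* if $\|2q\psi\|\le P^9/D$ for some $1\le q\le P$.

**Theorem 5.** *Let $t=n'-n$ satisfy $1/\delta\le|t|\le P/\delta$. Let $g\ge0$ be smooth and supported in $|u|\lesssim1$, with $g^{(j)}\lesssim1$ for every $j$. If $\psi$ is not exceptional, then*
$$
\int g(u)\,\Theta(\psi,n+tu)\,du\lesssim1/P .
$$

Theorems 4 and 5 are proved in the last section.

## 4. Reduction to linear and bilinear sums

Put
$$
\mathfrak S^*(R)=\sum_{q\le P^2,\ q\text{ odd}}\frac{\mu(q)}{\varphi(q)}\Big(\frac{-\sigma R}q\Big)\ll\log X .
$$
Let $V$ be a fixed smooth function with $0\le V\le1$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. For a weight $c$ supported in $(N,N+H]$, define
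$$
c^\sharp_R=V\Big(\frac{R-N}H\Big)\int_{\mathfrak M_2}\hat c(\beta)e(-\beta R)\,d\beta,\qquad c^\flat=c-c^\sharp .
$$
The sequence $c^\flat$ is given by the same formula with $\mathfrak M_2$ replaced by its complement. By Parseval's identity and the decay of $\widehat V$, it is a minor weight.

Theorem 3 follows from the next four lemmas.

**Lemma 1.** $\displaystyle\sum_{N<R\le N+H,\ R\ne\square}|\mathfrak S(R)-\mathfrak S^*(R)|^2\lesssim HP^{-1/50}$.

**Lemma 2.** $\displaystyle S(c^\sharp)=X\widehat U(0)\sum_Rc_R\mathfrak S^*(R)+O\big(H^{1/2}X(\log X)^{-A}\big)$.

**Lemma 3.** *Let $w$ belong to a minor weight. Let $a_m\lesssim1$ be supported on odd $m\lesssim X^{25/24}$. Let $W$ be smooth and supported in $[1,2]$, with all derivatives $\lesssim1$. Then, for any $M>0$,*
$$
\sum_ma_m\sum_{n\text{ odd}}W(n/M)\,w(mn)\lesssim H^{1/2}X/P .
$$

**Lemma 4.** *Let $w$ belong to a minor weight, let $X^{1/12}\le L\ll X^{2/3}$, and let $a_m,b_n\lesssim1$. Then*
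$$
\sum_m\sum_{n\sim L}a_mb_nw(mn)\lesssim H^{1/2}XP^{-1/6}.
$$

**Deduction of Theorem 3.** We first show that $S(c^\flat)\lesssim H^{1/2}XP^{-1/6}$. The powers of $2$ contribute $\lesssim1$. For odd $x\le2N$ we use Heath-Brown's identity [HB1]:
$$
\Lambda(x)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=x\\ m_i\le(2N)^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
$$
All the variables are odd. A smooth partition of unity localises them to intervals $[N_i,2N_i]$. By (2) we may assume $N\lesssim\prod N_i\le2N$.

Call a variable *large* if $N_i>2X^{2/3}$. There are at most two large variables. They are among the $n_i$, so they carry smooth coefficients. There are two cases.

* The product of the $N_i$ over the other variables is at least $X^{1/12}$. Then some subproduct lies in $[X^{1/12},2X^{2/3}]$, and Lemma 4 applies.
* This product is below $X^{1/12}$. Then the largest variable is $\gtrsim X^{23/24}$, and Lemma 3 applies.

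This proves the bound for $S(c^\flat)$. With Lemma 2 and duality it gives
$$
\sum_{N<R\le N+H}\Big|\sum_kU(k/X)\Lambda(R+\sigma k^2)-X\widehat U(0)\mathfrak S^*(R)\Big|^2\ll HN(\log X)^{-2A}.
$$
The sum over $k$ is $r(R)+O(XY^{-1}\log X)$, and $X\widehat U(0)=\sqrt R+O(X/Y)$. Lemma 1 now gives (1). $\square$

## 5. The singular series and the major arcs

**Proof of Lemma 1.** Let $\chi_R=\big(\frac{-4\sigma R}{\cdot}\big)$, which is a non-principal character. Comparing Euler products gives
$$
\sum_q\frac{\mu(q)\chi_R(q)}{\varphi(q)q^s}=\frac{E_R(s)}{L(1+s,\chi_R)},
$$
where $E_R$ is holomorphic and uniformly bounded for $\Re s\ge-1/2$. The value of the right side at $s=0$ is $\mathfrak S(R)$. Thus $\mathfrak S(R)\lesssim1$ by Siegel's theorem.

Since $H<X$, distinct $R\in(N,N+H]$ have distinct squarefree parts. So the $\chi_R$ come from distinct primitive characters. By Proposition 4, all but $O(N^{1/10})$ of the functions $L(s,\chi_R)$ have no zero with $\Re s\ge99/100$ and $|\Im s|\le N$. The excluded $R$ contribute $\lesssim N^{1/10}$ to the sum in the lemma.

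For the other $R$, the Borel–Carathéodory and three circles theorems give $1/L(1+s,\chi_R)\lesssim1$ for $\Re s\ge-1/200$ and $|\Im s|\le N/2$. Perron's formula then yields $\mathfrak S(R)-\mathfrak S^*(R)\lesssim P^{-1/100}$. $\square$

**Proof of Lemma 2.** Write $\kappa(x)=|x-N|^{1/2}$. We claim that
$$
\sum_{x\in J}\Lambda(x)e(\alpha x+\theta\kappa(x))\ll X^{9/5}\tag{7}
$$
for every interval $J$ in the range (2), every real $\alpha$, and $X/P^2\le T:=|\theta|X\le X^{13/12}$.

Apply Vaughan's identity with both parameters $N^{1/3}$. In the linear sums we have $m\le N^{1/3}$, and the second derivative of the phase in $n$ is $\approx Tm^2/N^2$ in size. By Proposition 2 these sums are $\lesssim N^{1/3}T^{1/2}+NT^{-1/2}$.

In the bilinear sums we may take $m\sim M$ and $n\sim L$ with $M\ge L\gtrsim N^{1/3}$ and $ML\approx N$. We have $\partial_m^2\kappa(mn)=-n^2/(4\kappa^3)$ and
$$
\partial_n\big(n^2\kappa(mn)^{-3}\big)=n\kappa^{-3}\Big(2-\frac{3mn}{2(mn-N)}\Big).
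$$
In the range (2), the last bracket has constant sign and is $\approx1$ in size. Cauchy's inequality and Proposition 2 therefore bound the square of a bilinear sum by
$$
\lesssim N^2\big(L^{-1}+T^{1/2}M^{-1}+T^{-1/2}\big)\lesssim N^2X^{-11/24}.
$$
This proves (7).

Now $S(c^\sharp)=\int_{\mathfrak M_2}\hat c(\beta)\mathcal T(\beta)\,d\beta$, where
$$
\mathcal T(\beta)=\sum_{R,k}V\Big(\frac{R-N}H\Big)U(k/X)\Lambda(R+\sigma k^2)e(-\beta R).
$$
Let $\beta=a/q+z$, and put
$$
V_z(y)=V(y/H)e(-zy),\qquad G(a,j;q)=\sum_{b\bmod q}e\Big(\frac{ab^2+jb}q\Big).
$$
Put $u(x)=U(\kappa(x)/X)/(2\kappa(x))$ for $\sigma(x-N)>0$, and $u(x)=0$ otherwise. We fix $x=R+\sigma k^2$, apply Poisson summation to $k$ modulo $q$, and substitute $y=x-\sigma k^2-N$. This gives
$$
\mathcal T(\beta)=e(-zN)\sum_j\frac{G(\sigma a,j;q)}q\int V_z(y)\sum_x\Lambda(x)u(x-y)\,e\Big(-\frac{ax+j\kappa(x-y)}q\Big)dy .
$$
Integration by parts in $y$ shows that the terms with $|j|>P^{13}/\delta$ are negligible.

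Let $0<|j|\le P^{13}/\delta$. As a function of $x$, the expression $u(x-y)\,e(-j(\kappa(x-y)-\kappa(x))/q)$ has supremum and total variation $\lesssim P^{13}/X$. By (7), these $j$ together contribute $\lesssim P^{26}X^{9/5}$. In the term $j=0$, we replace $u(x-y)$ by $u(x)$ at a cost $\lesssim H^2/X$.

Since $\int_{\mathfrak M_2}|\hat c|\ll P^7H^{-1/2}$, these errors contribute $O(H^{1/2}X/P)$ to $S(c^\sharp)$. Extending the integration over $z$ to $\mathbb R$ has a negligible effect. Fourier inversion then gives
$$
S(c^\sharp)=\sum_{q\le P^2}\sum_a{}^*\,\hat c(a/q)\frac{G(\sigma a,0;q)}q\sum_x\Lambda(x)u(x)e(-ax/q)+O(H^{1/2}X/P).
$$

Write the innermost sum as $X\widehat U(0)\mu(q)/\varphi(q)+E(a,q)$. Orthogonality modulo $q$, partial summation and Proposition 3 give
$$
\sum_{q\le P^2}\frac1q\sum_a{}^*\,|E(a,q)|^2\ll X^2(\log X)^{-2A}.
$$
Since $|G(\sigma a,0;q)|^2\le2q$, Cauchy's inequality and Proposition 1 show that the $E(a,q)$ contribute $O(H^{1/2}X(\log X)^{-A})$.

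Finally, $q^{-1}\sum_a^*G(\sigma a,0;q)e(aR/q)$ is multiplicative in $q$. At a prime $p$ it equals $\rho(-\sigma R,p)-1$. This is $\big(\frac{-\sigma R}p\big)$ for odd $p$ and $0$ for $p=2$. The main term is therefore the one stated. $\square$

## 6. Estimation of the linear sums

**Proof of Lemma 3.** By (2) we may assume $mM\approx N$. We replace $W((R+\sigma k^2)/(mM))$ by $W((N+\sigma k^2)/(mM))$. By the divisor bound, this costs $\lesssim H^{3/2}/X$. Put
$$
\Phi_m(v)=U(v)\,W\big(N(1+\sigma v^2)/(mM)\big).
$$
All derivatives of $\Phi_m$ are $\lesssim1$.

The conditions on $(k,R)$ are that $m\mid R+\sigma k^2$ and that $R+k$ is odd. Detecting them with additive characters, we obtain
$$
\frac12\sum_{\iota=0,1}(-1)^\iota\sum_m\frac{a_m}m\sum_{q\mid m}\sum_a{}^*\,\hat c\Big(\frac aq+\frac\iota2\Big)\sum_k\Phi_m(k/X)\,e\Big(\frac{\iota k}2+\frac{\sigma ak^2}q\Big).
$$
The modulus $q$ is odd. By Poisson summation and the evaluation of Gauss sums, the sum over $k$ equals
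$$
\epsilon_q\Big(\frac{\sigma a}q\Big)\frac X{q^{1/2}}\sum_{i\equiv\iota\ (2)}\widehat\Phi_m\Big(\frac{iX}{2q}\Big)\,e\Big(-\frac{\sigma\,\overline{16a}\,i^2}q\Big),
$$
where $|\epsilon_q|=1$ and $\epsilon_q$ depends only on $q$. The terms with $|i|>Pq/X$ are negligible. Summing over the multiples $m$ of $q$, we are left with
$$
X\sum_{\iota}\sum_q\ \sum_{\substack{i\equiv\iota\ (2)\\|i|\le Pq/X}}\frac{A_{q,i}}q\sum_R(-1)^{\iota R}c_R\,\mathcal S(R,-\sigma i^2;q),\qquad A_{q,i}\lesssim1 .
$$

For $q\le H/P^2$, only $i=\iota=0$ occurs. The terms with $q\le P^2$ are negligible, because $c$ is minor. For $P^2\le Q\ll H/P^2$, Proposition 1 shows that the terms with $q\sim Q$ contribute
$$
\lesssim XQ^{-1/2}(H+Q^2)^{1/2}\ll H^{1/2}X/P .
$$

For $H/P^2\ll Q\lesssim X^{25/24}$, we apply Cauchy's inequality and Theorem 4 to each $i$. The terms with $q\sim Q$ then contribute
$$
\lesssim PX\cdot X^{3/8}(1+Q/X)^2\lesssim PX\cdot X^{11/24}\ll H^{1/2}X/P.\qquad\square
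$$

## 7. Estimation of the bilinear sums

**Proof of Lemma 4.** Denote the sum in the lemma by $B$.

*Step 1: Cauchy's inequality.* By (3), each $n\sim L$ satisfies
$$
\sum_m|w(mn)|\ll\frac XL\sum_R|c_R|\,\rho(-\sigma R,n)\lesssim\frac{XH^{1/2}}L .
$$
Only $O(LP^{-1/6})$ values of $n$ have $s(n)>P^{1/6}$, so we may discard them. From now on $\rho(b,n)\lesssim P^{1/6}$ for all $b$.

As in Heath-Brown's work [HB2] on Piatetski-Shapiro primes, we cut the range of $n$ into blocks, here of length $T=P/\delta$. Cauchy's inequality gives
$$
|B|^2\lesssim\frac NT\sum_{|n-n'|\le T}|C(n,n')|,\qquad C(n,n')=\sum_{m\in\mathbb Z}w(mn)\overline{w(mn')}.\tag{8}
$$
On the diagonal, $C(n,n)\lesssim P^{1/6}X/L$. In Steps 2 to 4 we fix $n,n'$ with $t=n'-n$ and $1\le|t|\le T$.

*Step 2: the conic.* For $X/(4Y)\le k\le2X$ put
$$
\phi(k)=\big(k^2+t(k^2+\sigma N)/n\big)^{1/2}.
$$
By (6) we have $\phi(k)\asymp k$. Differentiation gives
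$$
\phi'=\frac{n'k}{n\phi},\qquad\phi''=\frac{\sigma n'tN}{n^2\phi^3}.
$$
If $mn=R+\sigma k^2$ and $mn'=R'+\sigma k'^2$ with $R,R'\in\mathcal I$, then $k'^2-\phi(k)^2\ll H$. On the support of $U(k/X)U(k'/X)$, this implies $|k'-\phi(k)|\le\delta_1$, where $\delta_1=Y^2\delta$.

Let $V_0$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define
$$
F(k,k')=U(k/X)\,U(k'/X)\,V_0\big((k'-\phi(k))/\delta_1\big),
$$
$$
\mathcal A(k)=\sum_mc_{mn-\sigma k^2}\,e(m\psi),\qquad\mathcal A'(k')=\sum_mc_{mn'-\sigma k'^2}\,e(m\psi).
$$
Inserting the factor $V_0$ does not change $C(n,n')$. Hence
$$
C(n,n')=\int_0^1\sum_{k,k'}F(k,k')\mathcal A(k)\overline{\mathcal A'(k')}\,d\psi .
$$
Changing the summation variable $m$ gives the exact identity
$$
\mathcal A(k+nx)=\mathcal A(k)\,e\big(\sigma\psi(2kx+nx^2)\big)\qquad(k,x\in\mathbb Z),\tag{9}
$$
and likewise for $\mathcal A'$.

Put $E_n(\psi)=\sum_{k\bmod n}|\mathcal A(k)|^2$, and define $E_{n'}$ in the same way. Then
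$$
E_n(\psi)\lesssim P^{1/6}\sum_{b\bmod n}\Big|\sum_mc_{mn+b}\,e(m\psi)\Big|^2=\frac{P^{1/6}}n\sum_{j\bmod n}\Big|\hat c\Big(\frac{\psi+j}n\Big)\Big|^2 .
$$
So every $f\ge0$ of period $1$ satisfies
$$
\int_0^1f(\psi)E_n(\psi)\,d\psi\lesssim P^{1/6}\int_0^1f(n\beta)|\hat c(\beta)|^2\,d\beta.\tag{10}
$$

*Step 3: the two families of shifts.* Put $K=PLZ$. Then $K\ll X^{4/5}$ and $\phi''K^2\lesssim\delta$. Fix a smooth function $\eta$ supported in $[-1,1]$ with integral $1$. Write
$$
F=\frac1K\int F_{k_0}\,dk_0,\qquad F_{k_0}(k,k')=F(k,k')\,\eta\big((k-k_0)/K\big).
$$
Only $X/(2Y)\le k_0\le X$ matters. For such $k_0$ put
$$
\omega_1=n\phi'(k_0),\qquad\omega_2=nn'/\omega_1=n'/\phi'(k_0),
$$
$$
\mathcal R=\{(k,k')\in\mathbb Z^2:\ |k-k_0|\le2K,\ |k'-\phi(k)|\le3\delta_1\}.
$$

Let $\mu_j$ be the probability measure on $\mathbb Z^2$ proportional to $W_2(x/Z)W_2((y-\omega_jx)/\Delta)$. By Poisson summation, the normalising sum is $\gg\Delta Z$. For $v_j=(x_j,y_j)$ in the support of $\mu_j$, consider the shift
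$$
(k,k')\mapsto(k+nx_1+y_2,\ k'+y_1+n'x_2).
$$
It changes $k$ and $k'$ by $O(K/P)$. Near $k_0$, it changes $k'-\phi(k)$ by
$$
(y_1-\omega_1x_1)-\phi'(k_0)(y_2-\omega_2x_2)+O\big(\max|\phi''|K^2/P\big)\lesssim\delta/P .
$$
So it changes $F_{k_0}$ by $\lesssim1/P$, and only at points of $\mathcal R$.

In $\sum F_{k_0}\mathcal A\overline{\mathcal A'}$ we may therefore replace $\mathcal A(k)\overline{\mathcal A'(k')}$ by its average over these shifts. The error is $\lesssim P^{-1}\sum_{\mathcal R}|\mathcal A\mathcal A'|$. By (9), the average has the form
$$
\mathcal B=\sum_{v_1,v_2}\mu_1(v_1)\mu_2(v_2)\,\alpha_1(v_1)\alpha_2(v_2)\,e\big(2\sigma\psi(x_1y_2-x_2y_1)\big),
$$
where $|\alpha_1(v_1)|=|\mathcal A'(k'+y_1)|$ and $|\alpha_2(v_2)|=|\mathcal A(k+y_2)|$.

The function $\Psi(x,y)=\sum_{v_2}\mu_2(v_2)e(2\psi(x_2y-xy_2))$ is even and non-negative. Cauchy's inequality in $v_2$ gives
$$
|\mathcal B|^2\le\sum\mu_1|\alpha_1|^2\cdot\sum\mu_2|\alpha_2|^2\cdot\max_{v\in\operatorname{supp}\mu_1}\sum_{v'}\mu_1(v')\Psi(v-v').
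$$
Here $\mu_1(v')\ll(\Delta Z)^{-1}m_1(v-v')$, so the maximum is $\ll\Theta(\psi,\omega_1)$. It is also at most $1$.

By (9), $|\alpha_2|$ and $|\alpha_1|$ are the values of $|\mathcal A|$ and $|\mathcal A'|$ at the shifted point, which lies in $\mathcal R$. With $\Theta^*=\min\{1,\Theta(\psi,\omega_1)\}$, we conclude that
$$
\sum_{k,k'}F_{k_0}\mathcal A\overline{\mathcal A'}\lesssim\big(\sqrt{\Theta^*}+P^{-1}\big)\sum_{\mathcal R}\big(|\mathcal A(k)|^2+|\mathcal A'(k')|^2\big).\tag{11}
$$

*Step 4: averaging along the conic.* Two points of $\mathcal R$ with the same $k$ modulo $n$ differ by $(nx,y)$, where $x\ll PZ$ and $y-\omega_1x\lesssim\delta$. Two points with the same $k'$ modulo $n'$ differ by $(y,n'x)$, where $x\ll PZ$ and $y-\omega_2x\lesssim\delta$. So the last sum in (11) is at most $\mathcal N_1E_n+\mathcal N_2E_{n'}$, where
$$
\mathcal N_j=\#\{|x|\le C_1PZ:\ \|x\omega_j\|\le\delta_2\}
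$$
for a constant $C_1$ and some $\delta_2$ with $\delta\le\delta_2\lesssim\delta$.

Write $\omega_1=n+tu$. By the formulas for $\phi'$ and $\phi''$, the variable $u$ is a monotonic function of $k_0/X$. It is $\lesssim1$ together with all its derivatives, and its first derivative is $\approx1$ in size. Moreover $|d\omega_j/du|\asymp|t|\ge1$ for $j=1,2$. Hence (5) gives
$$
X^{-1}\int\mathcal N_j^2\,dk_0\lesssim(\delta PZ)^2 .
$$
If $|t|\ge1/\delta$ and $\psi$ is not exceptional, Theorem 5 with a smooth majorant gives $X^{-1}\int\Theta^*\,dk_0\lesssim1/P$.

We now integrate (11) over $k_0$ by Cauchy's inequality, noting that $(X/K)\,\delta PZ=D$. We then integrate over $\psi$ by (10). The result is
$$
C(n,n')\lesssim P^{1/6}D\Big(P^{-1/2}+\mathbf 1_{|t|<1/\delta}+\int_0^1\big(\mathbf 1_{\rm exc}(n\beta)+\mathbf 1_{\rm exc}(n'\beta)\big)|\hat c(\beta)|^2d\beta\Big),\tag{12}
$$
where $\mathbf 1_{\rm exc}$ is the indicator of the exceptional set.

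*Step 5: averaging over $n$.* The arcs $\mathfrak M_1$ contribute negligibly to (12). If $\beta\notin\mathfrak M_1$, Dirichlet's theorem gives $|\beta-a/q|\le q^{-2}$ with $(a,q)=1$ and $P^2<q\le H/P^{10}$.

If $n\beta$ is exceptional, then $n$ divides some $l\le4PL$ with $\|l\beta\|\le P^9/D$. By (4) and the divisor bound, the number of such $n\sim L$ is
$$
\lesssim(1+PL/q)(1+P^9q/D)\ll L/P .
$$
Summing (12) therefore gives
$$
\sum_{1\le|n-n'|\le T}|C(n,n')|\lesssim P^{-1/3}DLT=P^{-1/3}HT .
$$
By (8),
$$
|B|^2\lesssim\frac NT\big(P^{1/6}X+P^{-1/3}HT\big)\ll HNP^{-1/3}.\qquad\square
$$

## 8. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Put $I=Q/X$ and $H_1=X^{3/2}$. We use positivity to enlarge $\mathcal I$ to length $H_1$.

Choose a Schwartz function $V_1\ge0$ with $V_1\ge1$ on $[-1,1]$ and $\widehat V_1$ compactly supported. Insert the majorant $V_1((R-N)/H_1)$, open the square, and apply Poisson summation in $R$. We obtain
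$$
H_1\sum_{q,q'}\frac{A_q\overline{A_{q'}}}{\sqrt{qq'}}\sum_{(a,a')}\Big(\frac aq\Big)\Big(\frac{a'}{q'}\Big)\,e\Big(h\Big(\frac{\overline{16a}}q-\frac{\overline{16a'}}{q'}\Big)+\frac{N\ell}{qq'}\Big)\widehat V_1\Big(-\frac{H_1\ell}{qq'}\Big).\tag{13}
$$
Here $\ell=aq'-a'q$, and $(a,a')$ runs over the integer pairs with $a$ prime to $q$ and $a'$ prime to $q'$, modulo the vector $(q,q')$. Only $\ell\ll I^2X^{1/2}$ occurs. The terms with $\ell=0$ contribute $\lesssim H_1Q$.

Fix $\ell\ne0$ and $g=\gcd(q,q')$, which divides $\ell$. Write $q=gu$, $q'=gu'$ and $\ell=gl$. Then
$$
au'-a'u=l,\qquad\gcd(u,u')=\gcd(l,uu')=1 .
$$
There are at most $g$ pairs $(a,a')$ for each $(u,u')$. So the terms belonging to $(\ell,g)$ are trivially $\lesssim H_1Q$, and all the terms with $|\ell|\le P^2I^2$ contribute $\lesssim H_1QP^2I^2$. Assume from now on that $|\ell|>P^2I^2$.

We show that the arithmetic factor in (13) is periodic, up to a smooth function. First,
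$$
\Big(\frac aq\Big)\Big(\frac{a'}{q'}\Big)=\Big(\frac{aa'}g\Big)\Big(\frac{lu'}u\Big)\Big(\frac{-lu}{u'}\Big).
$$
By quadratic reciprocity, this depends only on $a,a',u,u'$ modulo $16\ell$.

Next put $b=16a$ and $b'=16a'$, and let $b\bar b\equiv1\pmod q$. The number $z=(16l\bar b-u')/u$ is an integer, and
$$
\frac{\bar b}q=\frac z{16\ell}+\frac{q'}{16\ell q},\qquad uz\equiv-u'\pmod{16l},\qquad bz\equiv-b'\pmod{16\ell}.
$$
Since $b$ is prime to $g$ and $u$ is prime to $16l$, these two congruences determine $z$ modulo $16\ell$. The same argument applies to $\overline{b'}/q'$, with $-\ell$ in place of $\ell$. Thus the part of the exponential in (13) that involves $h$ equals
$$
e\Big(\frac h{16\ell}\Big(\frac{q'}q+\frac q{q'}\Big)\Big)\tag{14}
$$
times a function of $a,a',u,u'$ modulo $16\ell$.

Let $\Omega(u,u')$ be the sum over $(a,a')$ of the product of the two periodic factors, so that $|\Omega|\le g$. Two primitive vectors $(u,u')$ that are congruent modulo $16\ell$ are related by a matrix $\gamma\in SL_2(\mathbb Z)$ congruent to the identity modulo $16\ell$. Right multiplication of $\begin{pmatrix}a&a'\\u&u'\end{pmatrix}$ by $\gamma$ preserves the determinant and all residues modulo $16\ell$. Hence, on coprime pairs, $\Omega$ depends only on $u,u'$ modulo $16\ell$. We extend it periodically, by zero on the classes containing no coprime pair.

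Since $h\ll|\ell|$, the factor (14) and the factor $\widehat V_1$ have bounded derivatives in $q/Q$ and $q'/Q$. We remove them by partial summation. We detect coprimality by $\sum_{d\mid u,\,d\mid u'}\mu(d)$, and split $u/d$ and $u'/d$ into classes modulo $16\ell$.

In each pair of classes, what remains is a bilinear form
$$
\sum\alpha_q\beta_{q'}\,e\big(N\ell/(qq')\big),
$$
with $q$ and $q'$ in progressions of difference $16gd|\ell|$. The phase has size $T=|\ell|/I^2\ge1$. By Proposition 1, this form is
$$
\ll T^{1/2}\Big(1+\frac Q{Tgd|\ell|}\Big)\|\alpha\|_2\|\beta\|_2 .
$$
The sum of $\|\alpha\|_2\|\beta\|_2$ over all pairs of classes is $\lesssim|\ell|Q/(gd)$. Summing over $d$ and restoring the factors $|\Omega|\le g$ and $H_1/Q$, we find that $(\ell,g)$ contributes
$$
\lesssim H_1\big(QT^{-1/2}+|\ell|T^{1/2}\big).
$$
We sum this over $g\mid\ell$ and $\ell\ll I^2X^{1/2}$. Altogether, (13) is
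$$
\lesssim H_1Q\big(1+X^{1/4}(I^2+I^3)\big)\ll Q^2X^{3/4}(1+I)^2,
$$
because $H_1Q=Q^2X^{1/2}/I$ and $I\ge X^{-1/4}$. $\square$

**Proof of Theorem 5.** We have $|d\omega_j/du|\asymp|t|$ for $j=1,2$. By Cauchy's inequality, (5) and (6), the terms of $\Theta$ with $|x_1|\le Z/P$ or $|x_2|\le Z/P$ contribute $\lesssim1/P$ to the integral.

To the other terms we apply Poisson summation in $y_1$ and $y_2$. The dual variables are $\lambda_1\in2\psi x_2+\mathbb Z$ and $\lambda_2\in2\psi x_1+\mathbb Z$. They may be truncated at $|\lambda_j|\le P/\Delta$ with a negligible error. Put
$$
f_1=\lambda_1/x_2,\qquad f_2=\lambda_2/x_1,\qquad\text{so that}\quad|f_j|\le f_0:=P^3/(\delta Z).
$$
The remaining terms contribute $\ll Z^{-2}\sum|J|$, summed over $x_1,x_2,\lambda_1,\lambda_2$, where
$$
J=\int g(u)\,e\Big(x_1x_2\Big(f_1\omega-f_2\frac{nn'}\omega\Big)\Big)du,\qquad\omega=n+tu .
$$

The first derivative of the phase is $tx_1x_2(f_1+f_2nn'/\omega^2)$, and $nn'/\omega^2-1\lesssim|t|/L$. The second derivative has size $t^2|x_1x_2f_2|/L$, and the higher derivatives are smaller. Repeated integration by parts shows that $J$ is negligible unless
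$$
|f_1+f_2|\le P\Big(\frac1{|tx_1x_2|}+\frac{|tf_2|}L\Big)\le\frac{P^6}D+\frac{P^2|f_2|}{\delta L}.\tag{15}
$$
The second derivative test gives, for $|f_2|\ge f$,
$$
J\lesssim\min\{1,\nu^{-1/2}\},\qquad\nu=\frac{Z^2f}{P^2\delta^2L}.\tag{16}
$$

Each $f_j-2\psi$ is rational. Let $q(f_j)\ll Z$ be its reduced denominator. A given pair $(f_1,f_2)$ arises from $O(Z^2/(q(f_1)q(f_2)))$ quadruples. It therefore suffices to show that
$$
\sum_{f_1,f_2}\frac{\max|J|}{q(f_1)q(f_2)}\lesssim\frac1P,\tag{17}
$$
where the sum is restricted by (15) and the maximum is over these quadruples. We use the fact that an interval of length $\xi$ contains at most $1+\xi Q^2$ fractions with denominator at most $Q$.

First let $|f_2|\le P^7/D$. Then $|f_1|\le2P^7/D$ by (15). Since $\psi$ is not exceptional, both denominators exceed $P$. By dyadic summation, these terms contribute
$$
\ll(1/P+ZP^7/D)^2\ll P^{-2}.
$$

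Now let $|f_2|\sim f$, where $P^7/D\le f\le f_0$. By (15) and (6), $f_1$ and $f_2$ lie in $[-3f,3f]$ and have opposite signs. In particular, $f_1\ne f_2$.

Among the possible values in $[-3f,3f]$, let $f^*$ have the least denominator. Every other value $f'$ has $q(f')\ge(6f)^{-1/2}$. Dyadic summation then gives
$$
\sum_{f'\ne f^*}q(f')^{-2}\lesssim f .
$$
Distinct values are $\gg Z^{-2}$ apart. So (15) pairs each value with $O(\Xi)$ others, where
$$
\Xi=1+P^4\delta\nu\ \asymp\ 1+Z^2\Big(\frac{P^6}D+\frac{P^2f}{\delta L}\Big).
$$

By Cauchy's inequality, the pairs not involving $f^*$ contribute $\lesssim\Xi f$ to $\sum1/(q(f_1)q(f_2))$. The pairs involving $f^*$ contribute $\lesssim(\Xi f)^{1/2}$. By (16), this range of $f_2$ therefore contributes to (17)
$$
\lesssim\min\{1,\nu^{-1/2}\}\big(\Xi f+(\Xi f)^{1/2}\big)\ll f^{1/2}+P^4\delta\nu^{1/2}f\ll f_0^{1/2}+\frac{P^{15/2}}{(\delta^3LZ)^{1/2}} .
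$$
This is $O(1/P)$ by (6). There are $O(\log X)$ dyadic ranges, so (17) follows. This completes the proof of Theorem 5, and with it the proof of Theorem 3. $\square$
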